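\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Cyclic homology of flat extensions]{Cyclic Homology of Flat Extensions and of Arbitrary Weak Crossed Products}
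\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guccione, Guccione and Valqui constructed a small mixed complex for a weak crossed product, relative to a subalgebra that is stable under the twisting map and supports the unit. We show that the same modules carry a mixed complex computing the absolute cyclic type homologies of $E$, for every left flat extension of algebras $A\subseteq E$ over any field. For every weak crossed product, with arbitrary cocycle, we give a mixed complex with closed formulas for the differential and the Connes operator, as well as formulas for the cup and cap products. We also characterize the extensions whose Hochschild complexes retract onto these modules, and we extend both spectral sequences of those authors.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The cyclic homology of a smash product $A\#k[G]$ was approached through a spectral sequence in \cite{FT} and through cylindrical modules in \cite{GJ}. Another method, which combines a small resolution with the perturbation lemma, was developed in \cite{GG,CGG,CGGV}. Guccione, Guccione and Valqui extended it to weak crossed products $E=A\times_\chi^{\mathcal F}U$ in \cite{GGV}, and applied it to weak Hopf algebras in \cite{GGV2}. They fix a subalgebra $K\subseteq A$ that is stable under $\chi$ and satisfies $1_E\in K\ot_kU$. Their main result \cite[Theorem 6.3]{GGV} makes
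\[
\wh X_n=\bigoplus_{r+s=n}E\ot_A(E/A)^{\ot_As}\ot_K(A/K)^{\ot_Kr}\ot_K
\]
into a mixed complex computing the Hochschild, cyclic, negative and periodic homologies of $E$ relative to $K$. The choice $K=k$ is allowed only when $E$ is free over $A$. For a general cocycle the higher differentials are given recursively, and the Connes operator is computed modulo terms of lower filtration. The full Connes operator, the cup and cap products and the Feigin--Tsygan type spectral sequence are obtained when $\mathcal F$ takes values in $K\ot_kU$. The authors mention partial crossed products as a case to which they hope the method extends.

We prove the following, over a field $k$ of any characteristic.
\begin{enumerate}
\item For $K=k$ and \emph{every left flat extension} $A\subseteq E$, the modules $\wh X_n$ carry a mixed complex equivalent to the canonical one (Theorem~\ref{flat}). No crossed product structure is needed. All weak and partial crossed products are included.
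\item Under the hypotheses of \cite{GGV}, and for an arbitrary cocycle, there are closed formulas for all the differentials, the cup and cap products and the Connes operator (Theorems~\ref{closed}, \ref{cup} and~\ref{connes}). They yield an explicit mixed complex for \emph{every} weak crossed product (Theorem~\ref{weak}).
\item For separable $K$, the Hochschild complexes of $E$ with all coefficients retract onto the corresponding small modules, compatibly with the filtrations, \emph{if and only if} $\Tor^A_{>0}(N,E)=0$ for all right $E$-modules $N$ (Theorem~\ref{iff}). The first cyclic spectral sequence of \cite{GGV} exists in this whole range. The second one extends to cocycles with values in a stable subalgebra over which $A$ is flat (Theorems~\ref{ss1} and~\ref{ss2}).
\end{enumerate}
Outside the setting of \cite{GGV}, the transferred Connes operator $\psi B\phi$ used there need not square to zero (Example~\ref{notsquare}). The operator in (1) depends on choices of bases, and we do not claim that it respects the filtration. For computations one should use (2), or the higher operators of Theorem~\ref{higher}.

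For flat extensions, a spectral sequence in Hochschild homology is due to Kaygun and S\"utl\"u \cite{KS}. The description of the associated graded complex that we use in Section~3 appears, in closely related forms, there and in \cite{CLMS}. Kaygun \cite{Ka} treats cyclic homology when $E/A$ is flat as a bimodule. Dokuchaev and Jerez \cite{DJ} treat the Hochschild (co)homology of partial smash products by cocommutative Hopf algebras. Our map $S$ is a linear analogue of Lebed's quantum symmetrizer of an idempotent braiding \cite{Le}. For cup products as convolution products on a small coalgebra see Negron \cite{Ne}. The idea of obtaining a mixed complex from the identity $B\omega B\phi=0$ comes from \cite{CGG,CGGV,GGV}.

Section~1 fixes the hypotheses and recalls the tools. Section~2 constructs the resolution and computes its maps. Section~3 deals with Hochschild homology and Section~4 with products. Section~5 contains the results on cyclic homology and the spectral sequences.

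\section{Preliminaries}

We fix morphisms of unital $k$-algebras $K\to A\xrightarrow{\jmath}E$, and we usually omit $\jmath$ from formulas. The symbol $\ot$ means $\ot_K$, and $N\ot$ means $N/[N,K]$. We let $\ov A$, $\ov E$ and $\wt E$ be the cokernels of $K\to A$, $K\to E$ and $A\to E$. We abbreviate $y_i\ot\cdots\ot y_j$ to $\by_{ij}$.

The normalized Hochschild complex is $C^K(E,M)=(M\ot\ov E^{\ot*}\ot,b)$. We write $C^K(E)$ when $M=E$, and we drop $K$ when $K=k$. For separable $K$, the projection $C(E)\to C^K(E)$ is a quasi-isomorphism \cite[\S1.2]{Lo}. For an $E$-bimodule $M$ put
\[
\Omega^s=E\ot_A\wt E^{\ot_As},\qquad
\wh X_{rs}(M)=C^K_r(A,M\ot_A\wt E^{\ot_As}),\qquad d^0=(-1)^sb .
\]
Let $\wh X(M)$ be the total graded module and $\wh X=\wh X(E)$. We filter it by $F_q=\bigoplus_{s\le q}\wh X_{*s}(M)$. In $C^K(E,M)$, and in the bar resolution, $F_q$ is spanned by the tensors in which at most $q$ of the factors from $\ov E$ do not come from $A$.

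\subsection{Extensions and weak crossed products}
We consider three conditions.
\begin{itemize}
\item[(B)] There is a $K$-subbimodule $V\subseteq E$, with $1\in V$, such that the multiplication $A\ot V\to E$ is bijective.
\item[(P)] The multiplication $A\ot E\to E$ has an $(A,K)$-linear section $\zeta$. We call $\zeta$ \emph{unital} if $\zeta(1)=1\ot1$.
\item[(T)] $K$ is separable, $\jmath$ is injective, and $\Tor_i^A(N,E)=0$ for all $i>0$ and all right $E$-modules $N$.
\end{itemize}
Condition (B) implies (P), with the unital section $\zeta(av)=a\ot v$. Suppose that $K$ is separable. Then (T) holds for every left flat inclusion. Also (P) holds whenever $E$ is left projective over $A$, as one sees by averaging a left $A$-linear section with a separability idempotent.

We need only the following facts about a weak crossed product $E=A\times_\chi^{\mathcal F}U$; see \cite[\S1.1]{GGV}. It is built from maps $\chi\colon U\ot_kA\to A\ot_kU$ and $\mathcal F\colon U\ot_kU\to A\ot_kU$. As a left $A$-module it is the image of the idempotent $p(a\ot_kw)=a\chi(w\ot_k1)$ of $A\ot_kU$. This action comes from an algebra morphism $\jmath\colon A\to E$. With $\gamma(w)=p(1\ot_kw)$,
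\[
\gamma(w)\jmath(a)=\chi(w\ot_ka),\qquad \gamma(w)\gamma(w')=\mathcal F(w\ot_kw').
\]
Thus $E$ is left projective over $A$, and hence over $\jmath(A)$. The same holds for the partial crossed products of \cite{ABDP}, which are also images of left $A$-linear idempotents of free modules.

Let $R\subseteq A$ be a subalgebra that is \emph{stable} under $\chi$, that is, $\chi(U\ot_kR)\subseteq R\ot_kU$. Then $p$ is induced from an idempotent of $R\ot_kU$. Its image $E_R=E\cap(R\ot_kU)$ is an $R$-subbimodule of $E$, and
\begin{equation}\label{ER}
A\ot_RE_R\simeq E .
\end{equation}
So the hypotheses of \cite{GGV} imply (B), with $V=E_K$.

The next lemma reduces an arbitrary weak crossed product to (B). Let $A^+=k\oplus A$ and $U^+=k\oplus U$ be obtained by adjoining new units, where $U$ has the zero product.

\begin{lemma}\label{sharp}
The space $E^\sharp=A^+\ot_kU^+$ has an algebra structure such that:
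\begin{enumerate}
\item $k\subseteq A^+\subseteq E^\sharp$ satisfies \textup{(B)} with $V=U^+$, and $wa=\chi(w\ot_ka)$, $ww'=\mathcal F(w\ot_kw')$ for $a\in A$ and $w,w'\in U$;
\item $E$ is a direct factor of $E^\sharp$, and the augmentations induce algebra morphisms $E^\sharp\to A^+$ and $E^\sharp\to U^+$;
\item the resulting morphism $E^\sharp\to E\times A\times U^+$ is an isomorphism on Hochschild homology.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E^\sharp=A^+\oplus I$ with $I=A^+\ot_kU$. Extend $p$ to $I$ by $p(a\ot_kw)=a\gamma(w)$. Let $A^+$ act on the left of $I$ in the obvious way, and put $xa=p(x)\jmath(a)$ and $xx'=p(x)p(x')$ for $x,x'\in I$ and $a\in A$. Then $I=E\oplus N$, where $N=\ker p$ is a left $A^+$-module and $NA=NI=IN=0$. So $E^\sharp$ is a split square-zero extension by $N$ of the algebra $A^+\oplus E$, and in particular it is associative. Item (1) is now clear.

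The ideal $E$ has a unit, so $E^\sharp\simeq E\times(A^+\ltimes N)$. Since $I$ and $A\ot_kU^+$ are ideals, (2) follows. As $N1_A=0$, the algebra $A^+\ltimes N$ is triangular with respect to $1_A$ and $1-1_A$, and its diagonal algebras are $A$ and $U^+$. The projection of a triangular algebra onto its diagonal is an isomorphism on Hochschild homology \cite[Theorem 1.2.15]{Lo}. This gives (3).
\end{proof}

\subsection{Mixed complexes}
Let $u$ be a variable of degree $-2$. A \emph{homotopy mixed complex} is a nonnegatively graded space $X$ with maps $d,D_1,D_2,\dots$, of degrees $-1,1,3,\dots$, such that $(d+\sum_ju^jD_j)^2=0$. It is a \emph{mixed complex} if $D_j=0$ for $j\ge2$. Its Hochschild, cyclic, negative and periodic homologies are the homologies of $(X,d)$, $X((u))/uX[[u]]$, $X[[u]]$ and $X((u))$.

An \emph{equivalence} is a chain map $\sum_{j\ge0}u^jf_j$ in which $f_0$ is a quasi-isomorphism. Filtering by powers of $u$ shows that it induces isomorphisms on the four homologies. Complexes joined by a chain of equivalences are \emph{equivalent}. The canonical mixed complex is $C^K(E)$, with
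\[
B[y_0\ot\by_{1n}]=\sum_{i=0}^n(-1)^{(i+1)(n-i)}[1\ot\by_{i+1,n}\ot y_0\ot\by_{1i}].
\]

\subsection{The perturbation lemma}
We use the following form of it.

\begin{lemma}[\cite{Cr}]\label{HPL}
Let $f\colon(X,d)\to(Z,b)$ and $g\colon Z\to X$ be chain maps with $fg-\ide=bh+hb$. Let $(b+\delta)^2=0$, and suppose that $\sum_j(h\delta)^j$ is locally finite or converges $u$-adically. Then
\[
d'=d+\sum_{j\ge0}g\delta(h\delta)^jf
\]
is a differential. The maps $f'=\sum_j(h\delta)^jf$ and $g'=\sum_jg(\delta h)^j$ are chain maps between $(X,d')$ and $(Z,b+\delta)$, and $h'=\sum_j(h\delta)^jh$ satisfies $f'g'-\ide=(b+\delta)h'+h'(b+\delta)$. If in addition $gf=\ide$ and $hf$, $gh$, $h^2$ vanish, then $g'f'=\ide$.
\end{lemma}

\section{A resolution for a projective extension}

In this section we assume (P). Let $\BB=(E\ot\ov E^{\ot*}\ot E,b')$ and $P=(A\ot\ov A^{\ot*}\ot E,b')$ be the normalized bar complexes, and let $\iota\colon P\to\BB$ be the natural map. We write $x[\by]z$ for $x\ot\by\ot z$.

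The augmented complex $P\to E$ has the $(A,K)$-linear contraction $\sigma_0$ given by $\zeta$ on $E$ and by
\[
\sigma_0(a_0[\ba_{1r}]x)=(-1)^{r+1}a_0\ot\ba_{1r}\ot\zeta(x).
\]
Then $\sigma=\sigma_0b'\sigma_0$ is a contraction with $\sigma^2=0$. The complex $\BB\to E$ has the contraction $\xi(\beta)=(-1)^{n+1}\beta\ot1$, for $\beta\in\BB_n$.

The usual comparison argument gives an $(A,E)$-linear chain map $\tau\colon\BB\to P$ and an $(A,E)$-linear homotopy $H$ with $\iota\tau-\ide=b'H+Hb'$. On tensors ending in $1$ they are defined by $\tau=\sigma\tau b'$ and $H=\xi(\iota\tau-\ide-Hb')$. Since $\sigma^2=0$, and $\xi$ kills tensors ending in $1$, these recursions give
\begin{gather}
\tau(x[\,]z)=\zeta(x)z,\qquad
\tau(x[\by_{1n}]z)=(-1)^n\sigma\bigl(\tau(x[\by_{1,n-1}]y_n)\bigr)z,\label{tau}\\
H(x[\by_{1n}]z)=\sum_{i=0}^n(-1)^{i+1}\,\iota\tau(x[\by_{1i}]1)\ot\by_{i+1,n}\ot z.\label{H}
\end{gather}

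Let $(Y,\partial)$ be the normalized bar resolution of $E$ relative to $A$, so that $Y_s=\Omega^s\ot_AE$. Put
\[
X_{rs}=\Omega^s\ot_AP_r=\Omega^s\ot\ov A^{\ot r}\ot E,\qquad
Z_{rs}=Y_s\ot_E\BB_r=\Omega^s\ot_A\BB_r .
\]
The differential of $Z=Y\ot_E\BB$ is $(-1)^sb'+\partial$. The last face of $\partial$ sends $x_0\ot_A\cdots\ot_Ax_s\ot_A\beta$ to $(-1)^sx_0\ot_A\cdots\ot_Ax_{s-1}\ot_Ax_s\beta$, and the other faces leave $\beta$ unchanged. The maps $\iota$, $\tau$ and $h=(-1)^sH$ induce $E$-bimodule maps on the rows of $X$ and $Z$.

The augmentation of $Y$ induces a chain map $\epsilon\colon Z\to\BB$. The standard diagonal $\BB\to\BB\ot_E\BB$, followed by the projection to $Z$, is the chain map
\[
\vartheta(x[\by_{1n}]z)=\sum_{t=0}^nx\ot_A\wt y_1\ot_A\cdots\ot_A\wt y_t\ot_A1[\by_{t+1,n}]z .
\]
Clearly $\epsilon\vartheta=\ide$.

\begin{theorem}\label{res}
Put $d^0=(-1)^sb'$ and $d^l=\tau\partial(h\partial)^{l-1}\iota\colon X_{rs}\to X_{r+l-1,s-l}$ for $l\ge1$. Then $(X,\sum_ld^l)$ is a resolution of $E$, projective relative to the $E$-bimodule epimorphisms that split as $(E,K)$-bimodule maps. The maps
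\[
\phi=\sum_j\epsilon(h\partial)^j\iota\colon X\to\BB
\qquad\text{and}\qquad
\psi=\sum_j\tau(\partial h)^j\vartheta\colon\BB\to X
\]
are mutually inverse homotopy equivalences, and $\omega=\sum_j\epsilon(h\partial)^jh\vartheta$ satisfies $\phi\psi-\ide=b'\omega+\omega b'$. The maps $\phi$ and $\psi$ preserve the filtrations. If $\zeta$ is unital, so does $\omega$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{HPL} to $\iota$, $\tau$, $h$ and the perturbation $\partial$, and compose with $\epsilon$ and $\vartheta$. This gives the differential, the chain maps and the homotopy.

The map $\iota\colon P\to\BB$ is an $(A,K)$-linear homotopy equivalence, because both augmentations are. So its cone is $(E,K)$-contractible on each row. The differential of the cone of $\iota'=\sum_j(h\partial)^j\iota$ differs from that of the cone of $\iota$ by terms that lower $s$. By Lemma~\ref{HPL} with zero small complex, this cone is also contractible. Hence $X\simeq Z\simeq Y\simeq E$ as complexes of $(E,K)$-bimodules. Each $X_{rs}$ is induced from an $(E,K)$-bimodule, so it is relatively projective. Since $\phi$ lifts $\ide_E$, it is a homotopy equivalence, and its inverse is $\psi$.

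Let $Z^{(q)}$ be the sum of the images of the spaces $\Omega^t\ot_AF_{q-t}\BB$, for $t\le q$. Then $\iota F_q$ and $\vartheta F_q$ lie in $Z^{(q)}$, while $\epsilon Z^{(q)}\subseteq F_q$ and $\partial Z^{(q)}\subseteq Z^{(q-1)}$. By \eqref{H}, $hZ^{(q)}\subseteq Z^{(q+1)}$. So $\phi$ and $\psi$ are filtered.

If $\zeta$ is unital, then $\sigma$ kills the tensors of $P$ ending in $1$, and induction gives $\tau\iota=\ide$. Hence, for $x=1$, the $i$-th term of \eqref{H} vanishes when $y_1,\dots,y_i\in A$. Thus $h\vartheta F_q\subseteq Z^{(q)}$, and $\omega$ is filtered.
\end{proof}

Consequently $\wh X(M)=M\ot_{E^e}X$ and $\Hom_{E^e}(X,M)$ compute the Hochschild homology and cohomology of $E$ relative to $K$. We keep the names $d,\phi,\psi,\omega$ for the induced maps on chains.

\subsection{Closed formulas}\label{free}
Assume (B). Then $\wt E=A\ot\ov V$, where $\ov V$ is the cokernel of $K\to V$. So $X=E\ot\Gamma\ot E$, with
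\[
\Gamma=\bigoplus_{r,s}\ov V^{\ot s}\ot\ov A^{\ot r}.
\]
In $X$ and $Z$ we let $\bv_{1t}$ stand for $1\ot_A\wt v_1\ot_A\cdots\ot_A\wt v_t$.

Given $v\in V$ and $y_1,\dots,y_n\in E$, set $v^{(0)}=v$ and $\zeta(v^{(i-1)}y_i)=a^{(i)}\ot v^{(i)}$, with summation understood. Define
\[
T_v\by=a^{(1)}\ot\cdots\ot a^{(n)}\ot v^{(n)},\qquad
L_v\by=\sum_{i=0}^n(-1)^ia^{(1)}\ot\cdots\ot a^{(i)}\ot v^{(i)}\ot\by_{i+1,n},
\]
which lie in $\ov A^{\ot n}\ot V$ and $\ov E^{\ot n+1}$ respectively. For a crossed product, step $i$ is an application of $\chi$ if $y_i\in A$, and of $\mathcal F$ if $y_i\in V$. Here $\sigma_0^2=0$, so $\sigma=\sigma_0$, and \eqref{tau} and \eqref{H} become
\begin{equation}\label{tauH}
\tau(av[\by]z)=a\ot(T_v\by)z,\qquad H(av[\by]z)=-a[L_v\by]z .
\end{equation}

Let $W=\ov A\oplus\ov V$. When needed, we map $W^{\ot n}$ to $\ov E^{\ot n}$ without mention. Let $\pi\colon\bigoplus_nW^{\ot n}\to\Gamma$ be the projection. Define $m\colon W\ot W\to\ov A\ot\ov V\subseteq W\ot W$ by $m(x\ot y)=\zeta(xy)$. This map is zero on $\ov A\ot\ov A$ and is the identity on $\ov A\ot\ov V$, so $m^2=m$. Let $m_i$ be $m$ acting on the factors $i$ and $i+1$. On $W^{\ot n}$, the map $L_v$ lifts to
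\begin{equation}\label{Lm}
L_v\by=\sum_{j=0}^n(-1)^jm_j\cdots m_1(v\ot\by)\in W^{\ot n+1}.
\end{equation}
Define $S\colon\Gamma_n\to W^{\ot n}$ by
\[
S(\bv_{1s}\ot\ba)=L_{v_1}\cdots L_{v_s}\ba .
\]
Every term that involves some $m_i$ contains a pair $\ov A\ot\ov V$. Hence $\pi S=\ide$.

\begin{theorem}\label{closed}
Let $c=\bv_{1s}\ot\ba\in\Gamma$ and $\by\in W^{\ot n}$.
\begin{enumerate}
\item We have $\phi(c\ot1)=1[Sc]1$ and $\psi(1[\by]1)=\pi(\by)\ot1$. In particular $\psi\phi=\ide$.
\item For $2\le l\le s$,
\[
d^l(c\ot1)=(-1)^{s-l+1}\,\bv_{1,s-l}\ot T_{v_{s-l+1}}L_{v_{s-l+2}}\cdots L_{v_s}\ba .
\]
For $l=1$ one adds to $(-1)^s\bv_{1,s-1}\ot T_{v_s}\ba$ the first $s$ faces of $\partial$.
\item Let $\beta=1[\by'\ot a_0v_0\ot\by]1$, where $a_0\in A$, $v_0\in V$, and each factor of $\by'$ lies in $\ov A$ or in $\ov V$. If in $\by'$ a factor from $\ov A$ precedes one from $\ov V$, then $\psi(\beta)=0$ and $\omega(\beta)=0$. Otherwise write $\by'=\bv_{1t}\ot\ba_{1q}$ and put $\eta=\ba_{1q}\ot a_0\ot L_{v_0}\by$. Then
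\begin{align*}
\omega(\beta)&=(-1)^{t+q}\,1[L_{v_1}\cdots L_{v_t}\eta]1,\\
\psi(\beta)&=\delta_{q0}\,\bv_{1t}\ot_A\wt{a_0v_0}\ot_A\pi(\by)\ot1
+\bv_{1t}\ot\ba_{1q}\ot a_0\ot T_{v_0}\by\\
&\quad+\sum_{i=1}^t(-1)^{t+q+i}\,\bv_{1,i-1}\ot T_{v_i}L_{v_{i+1}}\cdots L_{v_t}\eta .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Formulas \eqref{tauH} and normalization give the following rule. If $\mathbf z$ begins with some factors from $A$ (possibly none), followed by one from $V$, then $\tau$ and $H$ kill $1[\mathbf z]1$. If all its factors are from $A$, then $H$ kills $1[\mathbf z]1$ and $\tau$ leaves it unchanged. In particular $\tau$ and $H$ kill every $1[L_v\mathbf z]1$. Since only the last face of $\partial$ changes the factor in $\BB$,
\begin{align}
h\partial(\bv_{1t}\ot_A1[\mathbf z]1)&=\bv_{1,t-1}\ot_A1[L_{v_t}\mathbf z]1&&\text{if }H(1[\mathbf z]1)=0,\label{step}\\
\tau\partial(\bv_{1t}\ot_A1[\mathbf z]1)&=(-1)^t\bv_{1,t-1}\ot T_{v_t}\mathbf z&&\text{if }\tau(1[\mathbf z]1)=0.\label{last}
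\end{align}
Iterating \eqref{step} gives $\phi$, and ending with \eqref{last} gives $d^l$ for $l\ge2$. The case $l=1$ follows from $d^1=\tau\partial\iota$. By the rule, $h\vartheta(1[\by]1)=0$ and $\tau\vartheta(1[\by]1)=\pi(\by)\ot1$. This proves (1) and (2).

For (3), consider the places at which $\vartheta$ cuts $\beta$. A cut contributes nothing if a factor from $A$ lies to its left. By the rule, a cut with a factor of $\by'$ from $V$ to its right is killed by $\tau$ and $H$. This proves the first assertion.

Now let $\by'=\bv_{1t}\ot\ba_{1q}$. The cuts to the right of $a_0v_0$ survive only if $q=0$. They are killed by $h$, and they give the first term of $\psi(\beta)$. The remaining cut is $\bv_{1t}\ot_A1[\ba_{1q}\ot a_0v_0\ot\by]1$. By \eqref{tauH}, $\tau$ sends it to the second term, and $h$ sends it to $(-1)^{t+q}\bv_{1t}\ot_A1[\eta]1$. Both $\tau$ and $H$ kill $1[\eta]1$, so \eqref{step} and \eqref{last} give the rest.
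\end{proof}

\begin{remark}
Under the hypotheses of \cite{GGV}, the maps $d^l$, $\phi$ and $\psi$ are those defined recursively there. Indeed, evaluate them on tensors ending in $1$. The values of $\phi$ end in $1$, those of $d^l$ and $\psi$ end in $V$, and the component of $\psi$ in $X_{0n}$ ends in $1$. So these values are killed by the respective contractions used in \cite[\S2]{GGV} (for $\psi$, see \cite[Lemma A.1]{GGV}), and this forces the same recursions.
\end{remark}

\section{Hochschild homology of general extensions}

Let $K$ be separable and $A\subseteq E$. Then $\ov E\simeq\ov A\oplus\wt E$ as a $K$-bimodule, and
\begin{equation}\label{gr}
\gr_sC^K(E,M)=\bigoplus_{r_0,\dots,r_s}M\ot\ov A^{\ot r_0}\ot\wt E\ot\ov A^{\ot r_1}\ot\cdots\ot\wt E\ot\ov A^{\ot r_s}\ot .
\end{equation}
The faces that multiply a factor $\wt E$ with $M$, or with another factor $\wt E$, vanish in this quotient. So \eqref{gr} is an iterated bar construction. Up to a shift by $s$, it computes the Hochschild homology of $A$ with coefficients in $M\ot_A^{\mathbb L}\wt E\ot_A^{\mathbb L}\cdots\ot_A^{\mathbb L}\wt E$ (compare \cite{KS,CLMS}). The passage from derived to ordinary tensor products is the surjective chain map
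\[
\rho\colon\gr_sC^K(E,M)\longrightarrow(\wh X_{*s}(M),d^0).
\]
It is the canonical projection on the summands with $r_0=\dots=r_{s-1}=0$, and zero on the others.

\begin{theorem}\label{iff}
The following assertions are equivalent.
\begin{enumerate}
\item Condition \textup{(T)} holds.
\item For every $E$-bimodule $M$, the map $\rho$ is a quasi-isomorphism.
\item For every $M$ there is a differential $d=d^0+d^1+\cdots$ on $\wh X(M)$, with $d^l$ lowering $s$ by $l$. There are also filtered chain maps $\phi\colon\wh X(M)\to C^K(E,M)$ and $\psi\colon C^K(E,M)\to\wh X(M)$, and a filtered homotopy $\omega$, such that
\[
\gr\psi=\rho,\qquad\psi\phi=\ide,\qquad\phi\psi-\ide=b\omega+\omega b .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For a right $E$-module $N$, the action splits the map $N\to N\ot_AE$. So there are isomorphisms of right $A$-modules
\[
N\ot_A\wt E\simeq\ker(N\ot_AE\to N),\qquad
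\Tor_i^A(N,\wt E)\simeq\Tor_i^A(N,E)\quad(i>0),
\]
and both right-hand sides are right $E$-modules.

(1)$\Rightarrow$(2). By induction, each $M\ot_A\wt E^{\ot_As}$ is the restriction of a right $E$-module. So its higher Tor with $\wt E$ vanishes, and the derived tensor products are the ordinary ones.

(2)$\Rightarrow$(1). Take $M=E\ot_kN$ and $s=1$. Then $\rho$ represents
\[
(N\ot^{\mathbb L}_A\wt E)\ot_A^{\mathbb L}E\longrightarrow(N\ot_A\wt E)\ot_A^{\mathbb L}E .
\]
Suppose that $Q=\Tor_i^A(N,E)\ne0$, with $i>0$ minimal. Then $Q\ot_AE$ is a homology group of the cone of this map. It is not zero, since it maps onto $Q$.

(2)$\Rightarrow$(3). A surjective quasi-isomorphism of complexes of vector spaces has a section and a homotopy that satisfy all the conditions of Lemma~\ref{HPL}. Choose them for each $s$. Identify $C^K(E,M)$ with its associated graded space, and perturb by $b-\gr b$, which lowers $s$.

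(3)$\Rightarrow$(2). Pass to the associated graded complexes.
\end{proof}

Without separability of $K$, even projectivity of $E$ over $A$ is not enough.

\begin{example}
Let $R=k[x]$, $E=\left(\begin{smallmatrix}R&R\\0&R\end{smallmatrix}\right)$, $A=R\times R$ and $K=k\times R$. Let $M=R$, with $E$ acting on the left through the second diagonal entry and on the right through the first. Then $\wh X_{rs}(M)=0$ unless $(r,s)=(0,1)$. On the other hand $C_n^K(E,M)=C_{n-1}(R)$, so $\Ho_2^K(E,M)=\HH_1(R)\ne0$.
\end{example}

\section{The cup and cap products}

Assume (B). Let $\Delta(\by_{1n})=\sum_i\by_{1i}\ot\by_{i+1,n}$ be the deconcatenation coproduct of $\bigoplus_nW^{\ot n}$. For $c\in\Gamma$ put
\[
\Delta_\Gamma(c)=(\pi\ot\pi)\Delta S(c)=\sum c'\ot c''.
\]
For instance, the component of $\Delta_\Gamma(v\ot v')$ in $\Gamma_1\ot\Gamma_1$ is $v\ot v'-\zeta(vv')$. The second term is the contribution of the cocycle.

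\begin{lemma}\label{coalg}
We have $\Delta S=(S\ot S)\Delta_\Gamma$.
\end{lemma}

\begin{proof}
We first show that $m_iS=0$ for all $i$. This is clear on $\ov A^{\ot r}$. Suppose that all the $m_i$ kill $\by$, and apply $m_i$ to \eqref{Lm}. The terms with $j\le i-2$ vanish, because $m_i$ commutes with $m_j\cdots m_1$. The terms $j=i-1$ and $j=i$ cancel, because $m^2=m$. The terms with $j>i$ vanish, because their factors $i$ and $i+1$ lie in $\ov A$. The claim follows by induction.

Let $z$ be the component of $\Delta Sc-(S\ot S)\Delta_\Gamma c$ in $W^{\ot t}\ot W^{\ot n-t}$. It is killed by $\pi\ot\pi$ and by every $m_i$ with $i\ne t$. Decompose $W^{\ot n}$ according to words in the letters $A<V$. If $z\ne0$, take the lexicographically largest word at which it has a nonzero component. Since $(\pi\ot\pi)z=0$, this word has $AV$ in some positions $i,i+1$ with $i\ne t$. The words obtained by putting $VA$ or $VV$ there are larger, and $m$ kills $\ov A\ot\ov A$. So $m_iz$ and $z$ have the same component at this word, which is a contradiction.
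\end{proof}

We have $\Hom_{E^e}(X,E)=\Hom_{K^e}(\Gamma,E)$ and $\wh X(M)=M\ot\Gamma\ot$. Define
\[
(\alpha\bullet\alpha')(c)=\sum\alpha(c')\alpha'(c''),\qquad
[x\ot c]\diamond\alpha=\sum[x\alpha(c')\ot c''].
\]

\begin{theorem}\label{cup}
The product $\bullet$ makes $\Hom_{K^e}(\Gamma,E)$ an associative differential graded algebra, and $\phi^*$ is a multiplicative quasi-isomorphism onto it from the Hochschild cochain algebra. The operations $\bullet$ and $\diamond$ induce the cup and cap products.
\end{theorem}

\begin{proof}
By Theorem~\ref{closed}(1), $\phi^*\beta=\beta S$ and $\phi[x\ot c]=[x\ot Sc]$. The usual products $\smile$ and $\frown$ are given by the above formulas with $\Delta$ in place of $\Delta_\Gamma$. So Lemma~\ref{coalg} yields
\[
\phi^*(\beta\smile\beta')=\phi^*\beta\bullet\phi^*\beta',\qquad
\phi(\mathbf x\diamond\phi^*\beta)=\phi(\mathbf x)\frown\beta .
\]
The quasi-isomorphism $\phi^*$ is surjective, since $\psi\phi=\ide$. Hence $\bullet$ inherits associativity and the Leibniz rule from $\smile$.
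\end{proof}

This removes the condition on the cocycle from \cite[Corollaries 5.3 and 5.7]{GGV}. For an arbitrary weak crossed product $E$, apply the same argument to the algebra $E^\sharp$ of Lemma~\ref{sharp}, with cochains valued in its direct factor $E$. It computes the algebra $\HH^*(E)$, and its cap action, from the complex $\bigoplus_{r,s}\Hom_k(U^{\ot_ks}\ot_kA^{\ot_kr},E)$.

\section{Cyclic homology}

\begin{theorem}\label{higher}
Assume \textup{(P)} or \textup{(T)}, and take $d,\phi,\psi,\omega$ from Theorem~\ref{res} or Theorem~\ref{iff}, respectively. Put $D_j=\psi B(\omega B)^{j-1}\phi$. Then $(\wh X,d,D_1,D_2,\dots)$ is a homotopy mixed complex, and $\Phi=\sum_ju^j(\omega B)^j\phi$ is an equivalence from it to $C^K(E)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{HPL} to $\wh X[[u]]$ and $C^K(E)[[u]]$, with the perturbation $uB$.
\end{proof}

The operators $D_j$ with $j\ge2$ cannot simply be omitted, even for a partial action of the group of order two.

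\begin{example}\label{notsquare}
Let $K=k$, $A=k\oplus ke$ and $E=A\oplus kg$, with $e^2=g^2=e$ and $eg=ge=g$. Take $\zeta(a)=a\ot1$ and $\zeta(g)=e\ot g$. Then
\[
\psi(1[g]1)=(1-e)[e]g+1\ot_A\wt g\ot1,\qquad \phi(1\ot_A\wt g\ot1)=e[g]1 .
\]
Since $g(1-e)=0$, we get $D_1[g]=[1\ot_A\wt g]$ and $D_1^2[g]=\psi\bigl([1\ot e\ot g]-[1\ot g\ot e]\bigr)$. The component of the latter in $\wh X_{11}$ is $-[1\ot_A\wt g\ot e]\ne0$.
\end{example}

\subsection{The Connes operator}
Under (B), let $\langle-\rangle\colon X\to\wh X$ be the map $\langle x\ot c\ot z\rangle=[zx\ot c]$.

\begin{theorem}\label{connes}
Assume \textup{(B)}. Then $D_j=0$ for $j\ge2$, so $D=D_1$ makes $\wh X$ a mixed complex equivalent to $C^K(E)$. Let $a_0\in A$, $v_0\in V$ and $c\in\Gamma$, and in each term of $\Delta_\Gamma c$ write $c''=\bv_{1t}\ot\ba_{1q}$. Then
\begin{align*}
D[a_0v_0\ot c]=\sum(-1)^{(|c'|+1)(t+q)}\Bigl\langle\,
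&\delta_{q0}\,\bv_{1t}\ot_A\wt{a_0v_0}\ot_Ac'\ot1+c''\ot a_0\ot T_{v_0}Sc'\\
&+\sum_{i=1}^t(-1)^{t+q+i}\,\bv_{1,i-1}\ot T_{v_i}L_{v_{i+1}}\cdots L_{v_t}\bigl(\ba_{1q}\ot a_0\ot L_{v_0}Sc'\bigr)\Bigr\rangle .
\end{align*}
\end{theorem}

\begin{proof}
By Theorem~\ref{closed}(1) and Lemma~\ref{coalg},
\[
B\phi[a_0v_0\ot c]=\sum(-1)^{(|c'|+1)|c''|}[1\ot Sc''\ot a_0v_0\ot Sc'].
\]
By Theorem~\ref{closed}(3), $\omega$ sends this to a sum of classes $[1\ot\by]$, which $B$ kills. Hence $B\omega B\phi=0$. The formula for $D$ follows from the same item and the equality $\pi S=\ide$.
\end{proof}

\begin{theorem}\label{weak}
Let $E=A\times_\chi^{\mathcal F}U$ be any weak crossed product, and take $K=k$. Let
\[
\mathcal X\subseteq\bigoplus_{r,s}A^+\ot U^+\ot U^{\ot s}\ot A^{\ot r}
\]
be spanned by the tensors having at least one factor in $A$ and at least one factor in $U$. The formulas of Theorems~\ref{closed} and~\ref{connes} for $E^\sharp$ make $\mathcal X$ a mixed complex. It computes the absolute Hochschild, cyclic, negative and periodic homologies of $E$.
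\end{theorem}

\begin{proof}
The displayed direct sum is the mixed complex $\wh X^\sharp$ of the extension $A^+\subseteq E^\sharp$. The morphisms $E^\sharp\to A^+\ot k$ and $E^\sharp\to k\ot U^+$ respect the decompositions in (B), so they commute with all our formulas. For the two target algebras the small mixed complex is the canonical one. We obtain an exact sequence of mixed complexes
\[
0\longrightarrow\mathcal X\longrightarrow\wh X^\sharp\xrightarrow{\ g\ }G\longrightarrow0,
\qquad G=C(A^+)\times_kC(U^+).
\]
Since $A^+\simeq k\times A$, the map $G\to C(A)\oplus C(U^+)$ is a quasi-isomorphism. Let $q\colon C(E^\sharp)\to C(E)$ be induced by the projection. By Lemma~\ref{sharp}(3), $(q\phi,g)\colon\wh X^\sharp\to C(E)\oplus G$ is a quasi-isomorphism. By the five lemma, so is the restriction of $q\phi$ to $\mathcal X$. Thus $q\Phi$ restricts to an equivalence $\mathcal X\to C(E)$.
\end{proof}

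\subsection{Flat extensions}

\begin{theorem}\label{flat}
Let $K=k$, let $A\subseteq E$ be such that $E$ is a flat left $A$-module, and let $d$ be as in Theorem~\ref{iff}. There is an operator $D$ such that $(\wh X,d,D)$ is a mixed complex equivalent to $C(E)$. In particular, this holds for $\jmath(A)\subseteq E$ whenever $E$ is a weak or a partial crossed product of $A$.
\end{theorem}

\begin{proof}
It suffices to find a mixed complex $Q$, equivalent to $C(E)$, and an isomorphism of complexes $\wh X\simeq Q\oplus Q'$ with $Q'$ acyclic. We then extend the Connes operator of $Q$ by zero.

\smallskip
\emph{Case 1: $\dim A<\infty$.} Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents of $A$, and let $K_1$ be their span. Flat $A$-modules are projective, so $E$ is a direct sum of copies of the $Ae_i$. Let $e$ be the sum of those $e_i$ for which $Ae_i$ is isomorphic to one of these summands. Put $K'=eK_1$, $A'=eAe$ and $E'=eEe$. Then
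\begin{equation}\label{morita}
Ae\ot_{A'}eE\simeq E,
\end{equation}
and $eE$ is a projective generator of the category of left $A'$-modules.

The summand $E'$ of $eE$ is projective over $A'$. It is faithfully flat, because $N\ot_{A'}eE=(N\ot_{A'}E')\ot_{E'}eE$ for every right $A'$-module $N$. Hence $E'/A'$ is flat, and so it is projective. Decompose each $(E'/A')e_j$ into copies of the $A'e_i$, and lift their generators to $e_iE'e_j$. These lifts and $K'$ span a $K'$-bimodule $V$ with $A'\ot_{K'}V\simeq E'$. Thus $K'\subseteq A'\subseteq E'$ satisfies (B). Let $Q$ be its mixed complex, given by Theorem~\ref{connes}.

By \eqref{morita} we have $EeE=E$. By Morita invariance and the separability of $K'$ and $K_1$ \cite[\S1.2]{Lo}, the natural morphisms of mixed complexes
\[
C^{K'}(E')\longrightarrow C^{K_1}(E)\longleftarrow C(E)
\]
are quasi-isomorphisms. So $Q$ is equivalent to $C(E)$. Let $\wh X^1$ be the complex that Theorem~\ref{iff} gives for $K_1\subseteq A\subseteq E$. Composing with the appropriate maps $\phi$ and $\psi$, we get filtered quasi-isomorphisms
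\[
Q\longrightarrow\wh X^1\longleftarrow\wh X .
\]
We have $\gr\psi=\rho$ and $\rho\gr\phi=\ide$; for $Q$ the latter follows from $\pi S=\ide$. Since $\rho$ is natural, the associated graded maps of these two arrows are the obvious ones. So the right arrow is surjective.

By \eqref{morita}, $(N\ot_A\wt E)e\simeq Ne\ot_{A'}(E'/A')$ for every right $A$-module $N$. By induction, $e\Omega^se\simeq E'\ot_{A'}(E'/A')^{\ot_{A'}s}$. So the left arrow is injective. Injective and surjective quasi-isomorphisms of complexes of vector spaces split, and this settles Case~1.

\smallskip
\emph{Case 2: $\dim A=\infty$.} Put $\kappa=\dim E$. We claim that, for $n\ge2$, the rank $\lambda$ of $b\colon E\ot\ov A^{\ot n}\to E\ot\ov A^{\ot n-1}$ equals $\kappa$.

Fix $0\ne\ba\in\ov A^{\ot n-2}$. Let $z\in E$ and $x,y\in A$, and let $f$ be a linear form on $A$ with $f(1)=f(y)=0$. Applying $f$ to the last factor of $b(z\ot\ba\ot x\ot y)$ gives
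\begin{equation}\label{rank}
(-1)^n\bigl(f(x)y-f(xy)\bigr)z\ot\ba .
\end{equation}
If $\lambda<\dim A$, the image of $b$ lies in $E\ot\ov A^{\ot n-2}\ot A_0$, for a subspace $A_0\subseteq\ov A$ with $\dim A_0<\dim A$. Take $y\notin k$ and $z=1$, and choose $f$ and $x$ so that also $f(A_0)=0$ and $f(x)=1$. Then \eqref{rank} is nonzero, which is absurd. So $\lambda\ge\dim A$.

Suppose that $\lambda<\kappa$. Then $J=\{a\in A:\dim aE\le\lambda\}$ is a proper ideal of $A$. By \eqref{rank} it contains all the elements $f(x)y-f(xy)$, so $A=k\oplus J$. For $y\in J$ it follows that $f(xy)=0$ for all $f$ as above, whence $xy\in(k+ky)\cap J=ky$. Thus each $x\in A$ acts on the left of $J$ by a scalar. As $\dim J>1$, there is $0\ne a\in J$ with $aJ=0$. Then $aA\simeq A/J$, and flatness gives $aE\simeq E/JE$. Both $aE$ and $JE$ have dimension at most $\lambda$. So $\kappa\le\lambda$, a contradiction. This proves the claim.

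Since $C(A,E)=\wh X_{*0}$ is a subcomplex of $\wh X$, the differential $d_n$ has rank $\kappa$ for all $n\ge2$. Let $Q_0$ be a complement of $[E,E]$ in $E$, let $Q_1=\ker b_1$, and let $Q_n=C_n(E)$ for $n\ge2$. Then $Q$ is a mixed subcomplex of $C(E)$, and the inclusion is a quasi-isomorphism. Its differential vanishes in degree $1$ and has rank at most $\kappa$ in the other degrees. A complex of vector spaces is determined, up to isomorphism, by its homology and the ranks of its differentials. Hence $\wh X\simeq Q\oplus Q'$ with $Q'$ acyclic.
\end{proof}

\subsection{The spectral sequences}

\subsubsection{The first spectral sequence}
The following result extends \cite[Proposition 6.9]{GGV}. Let $D^0$ be the component $\wh X_{rs}\to\wh X_{r,s+1}$ of the operator $D_1$ of Theorem~\ref{higher}.

\begin{theorem}\label{ss1}
Assume \textup{(T)}, or \textup{(P)} with $\zeta$ unital. For each $r$, the maps $d^1$ and $D^0$ make $\Ho_r^K(A,\Omega^*)$ a mixed complex, and there is a convergent spectral sequence
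\[
E^2_{sr}=\HC_s\bigl(\Ho^K_r(A,E\ot_A\wt E^{\ot_A*})\bigr)\Longrightarrow\HC^K_{r+s}(E).
\]
\end{theorem}

\begin{proof}
The maps $\phi$, $\psi$ and $\omega$ are filtered, and $BF_s\subseteq F_{s+1}$. So $D_jF_s\subseteq F_{s+j}$. Filter the cyclic complex $\bigoplus_{i\ge0}u^{-i}\wh X$ by the subspaces $\bigoplus_iu^{-i}F_{s-2i}\wh X$. This filtration is finite in each degree, and $u^jD_j$ lowers it by at least $j$. Therefore the differential of $E^0$ is $d^0$, and
\[
E^1_{sr}=\bigoplus_iu^{-i}\Ho_r^K(A,\Omega^{s-2i}),
\]
with differential $d^1+uD^0$. The vanishing of its square gives the identities of a mixed complex, and its homology is the stated $E^2$. Theorem~\ref{higher} identifies the limit.
\end{proof}

\subsubsection{The second spectral sequence}
Let $E=A\times_\chi^{\mathcal F}U$. Let $K\subseteq R\subseteq A$ be subalgebras such that $R$ is stable under $\chi$, and $R\ot_kU$ contains $1_E$ and the image of $\mathcal F$. Then $E_R$ is a subalgebra of $E$. By \eqref{ER},
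\[
(A/R)^{\ot_Rr}\ot_RE\simeq(E/E_R)^{\ot_{E_R}r}\ot_{E_R}E,
\]
which makes the left-hand side an $E_R$-bimodule.

\begin{theorem}\label{ss2}
Assume one of the following:
\begin{enumerate}
\item $K$ is separable and $A$ is a flat right $R$-module;
\item the multiplication $A\ot R\to A$ has a $(K,R)$-linear section that sends $1$ to $1\ot1$.
\end{enumerate}
Then $\Ho_s^K(E_R,(A/R)^{\ot_R*}\ot_RE)$ is a mixed complex for each $s$, and there is a convergent spectral sequence
\[
\mathfrak E^2_{rs}=\HC_r\bigl(\Ho_s^K(E_R,(A/R)^{\ot_R*}\ot_RE)\bigr)\Longrightarrow\HC^K_{r+s}(E).
\]
\end{theorem}

\begin{proof}
In case (1), $E$ is a flat right $E_R$-module by \eqref{ER}. In case (2), tensoring the section over $R$ with $E_R$ gives a unital $(K,E_R)$-linear section of $E\ot E_R\to E$. In both cases Theorem~\ref{ss1} applies to $K^{\mathrm{op}}\to E_R^{\mathrm{op}}\subseteq E^{\mathrm{op}}$. Hochschild and cyclic homology are unchanged by passing to opposite algebras, and the result follows.
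\end{proof}

For $R=K$, condition (2) is automatic and $C^K(E_K,\ov A^{\ot r}\ot E)=(\wh X_{r*},d^1)$. So we recover the groups that occur in the Feigin--Tsygan type spectral sequence of \cite[Proposition 6.10]{GGV}. That result reaches the absolute cyclic homology when the cocycle takes values in a separable stable subalgebra. Theorem~\ref{ss2} reaches it whenever $A$ is right flat over $R$, for instance when $A$ is a group algebra and $R$ is the algebra of a possibly infinite subgroup.

\end{document}
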